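\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Hn}{\mathbb{H}^n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{On volumes of hyperbolic orbifolds and the operator norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the convexity of the operator norm to give a short, self-contained proof of
the Adeboye--Wei lower bound for the volume of a hyperbolic $n$--orbifold, and
obtain a larger bound in every dimension.
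\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$ and $\Hn$ is real hyperbolic space, with curvature $-1$. Its
orientation-preserving isometries form the group $G=SO_o(n,1)$, of dimension
$d=n(n+1)/2$. By a \emph{hyperbolic $n$--orbifold} we mean a space
$Q=\Gamma\backslash\Hn$ with $\Gamma<G$ discrete; torsion is allowed. Kazhdan and
Margulis \cite{KM} showed that in each dimension the volume of $Q$ is bounded away
from zero. Explicit bounds were found for manifolds by Martin \cite{MarBalls} and
by Friedland and Hersonsky \cite{FH}, and for orbifolds with torsion of bounded
order by Adeboye \cite{Ade}. Adeboye and Wei \cite{AW} removed the restriction on
torsion. Our aim is an elementary proof of their theorem.

\begin{theorem}[Adeboye--Wei]\label{main}
Every hyperbolic $n$--orbifold has volume at least
\[
\mathcal B(n)=\frac{2^{\frac{6-n}{4}}\,\pi^{\frac n4}\,(n-2)!\,(n-4)!\cdots1}
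{(2+9n)^{\frac{n^2+n}{4}}\;\Gamma\!\left(\frac{n^2+n}{4}\right)}
\int_0^{\min[0.08\sqrt{2+9n},\,\pi]}\sin^{\frac{n^2+n-2}{2}}\rho\;d\rho .
\]
\end{theorem}

\begin{remark}
In \cite{AW} three of the exponents are enclosed in square brackets. We read these
as parentheses, which reproduces the value $\mathcal B(4)\approx2.93\times10^{-13}$
given there. Our proof also covers their reading as integer parts; see
Remark~\ref{floor}.
\end{remark}

The proof in \cite{AW} combines H.~C. Wang's quantitative form of the
Kazhdan--Margulis theorem \cite{Wang}, an estimate of the sectional curvatures of
$G$, and Gunther's comparison theorem. Adeboye, M.~Wang and Wei \cite{AWW} later
improved the curvature estimate within the same scheme. There are other proofs of
the Kazhdan--Margulis theorem, by Gromov \cite{BGS} and by Gelander
\cite{Gel1,Gel2}. Those in \cite{BGS,Gel1} rest on the Margulis lemma, and the one
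in \cite{Gel2} is short but provides no constant.

We use none of these results, and no structure theory of nilpotent or elementary
groups. Apart from basic hyperbolic geometry and linear algebra, we need only the
formula for the differential of the exponential map. We measure an isometry
$\gamma$ by the operator norm of $\gamma-I$ in a frame at a point $x$. This is a
convex function of $x$. If $\gamma$ commutes with $\delta$, it has the same value
at $\delta x$ and at $x$, so it cannot decrease when we continue along the geodesic
from $\delta x$ past $x$. Together with a commutator estimate, this yields a point
at which no nontrivial element of $\Gamma$ is small. A single change of variables
then bounds the volume.

Several of the ideas are borrowed. The passage from $Q$ to $\Gamma\backslash G$ is
that of \cite{AW}, and conjugating $\Gamma$ away from the identity is the strategy
of \cite{KM,Wang}. The contraction of commutators is due to Zassenhaus \cite{Zas},
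and appears with the operator norm in \cite{MarActa,FH}. The choice of a smallest
noncommuting element goes back to the proofs of Jordan's theorem by Bieberbach and
Frobenius. Moving a point so as to increase the displacements of commuting
isometries is the method of \cite{BGS,Gel1}. The convexity we use is a known
operator inequality, of the kind studied by Corach, Porta and Recht \cite{CPR}.
What we add is the argument of Section~\ref{discrete} and its use for volume.

Section~\ref{norm} contains two lemmas on the operator norm, Section~\ref{discrete}
applies them to discrete groups, and Section~\ref{volumes} completes the proof of
Theorem~\ref{main}. A few further lines give the following bound, in which $S^n$ is
the unit sphere.

\begin{theorem}\label{sphere}
Every hyperbolic $n$--orbifold has volume at least $(7\pi)^{-n(n+1)/2}\Vol[S^n]$.
\end{theorem}

This decays like $e^{-Cn^2}$, whereas the bounds of \cite{AW,AWW} decay at least as
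fast as $e^{-cn^2\log n}$. Section~\ref{bounds} gives the comparison. As in
\cite{AW}, applying the theorem to a quotient $M/H$ bounds the order of a group of
symmetries.

\begin{corollary}
If $H$ is a group of orientation-preserving isometries of an oriented hyperbolic
$n$--manifold $M$ of finite volume, then
$|H|\le(7\pi)^{n(n+1)/2}\Vol[M]/\Vol[S^n]$.
\end{corollary}

\section{The Operator Norm on $SO_o(n,1)$}\label{norm}

Let $J=\operatorname{diag}(1,\dots,1,-1)$. We take $\Hn$ to be the sheet of the
hyperboloid $x^TJx=-1$ containing $o=(0,\dots,0,1)^T$. Every $g\in G$ satisfies
$g^{-1}=Jg^TJ$, and the stabilizer of $o$ is $SO(n)$. We write $\|\cdot\|$ for the
operator norm of a matrix acting on Euclidean $\mathbb R^{n+1}$.

\begin{definition}
For $\gamma\in G$ and $x=go\in\Hn$, put $|\gamma|_x=\|g^{-1}\gamma g-I\|$.
\end{definition}

Since $SO(n)$ consists of orthogonal matrices, $|\gamma|_x$ does not depend on the
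choice of $g$. It is continuous in $x$, vanishes only for $\gamma=I$, and satisfies
\begin{equation}\label{basic}
|\gamma|_{\delta x}=|\delta^{-1}\gamma\delta|_x,\qquad
|\gamma^{-1}|_x=|\gamma|_x,\qquad
\cosh\dist(x,\gamma x)\le1+|\gamma|_x .
\end{equation}
The first relation follows from the definition and reduces the other two to $x=o$.
There they hold because $\gamma^{-1}-I=J(\gamma-I)^TJ$, and because
$\cosh\dist(o,\gamma o)$ is the last diagonal entry of $\gamma$.

\begin{lemma}\label{convex}
For each $\gamma\in G$, the function $x\mapsto|\gamma|_x$ is convex along geodesics.
\end{lemma}

\begin{proof}
The ends of a segment with midpoint $go$ can be written as $gho$ and $gh^{-1}o$,
where $h\in G$ is a boost, and hence a symmetric matrix. Let $A=g^{-1}\gamma g-I$.
Then $\|A\|^2$ is an eigenvalue of $A^TA$, and so of the similar matrix
$hA^TAh^{-1}=(h^{-1}Ah)^T(hAh^{-1})$. Therefore
\[
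|\gamma|_{go}=\|A\|\le\sqrt{\|h^{-1}Ah\|\,\|hAh^{-1}\|}
\le\tfrac12\bigl(|\gamma|_{gho}+|\gamma|_{gh^{-1}o}\bigr).
\]
A continuous, midpoint convex function is convex.
\end{proof}

\begin{lemma}\label{comm}
If $|\gamma|_x\le\frac13$ and $|\delta|_x\le\frac13$, then
$|\gamma^{-1}\delta\gamma\delta^{-1}|_x\le\frac{25}{27}|\gamma|_x$.
\end{lemma}

\begin{proof}
We may assume that $x=o$. Expanding both sides shows that
\[
\gamma^{-1}\delta\gamma\delta^{-1}-I
=\gamma^{-1}(\delta-I)(\gamma-I)\delta^{-1}-(\gamma^{-1}-I)(\delta^{-1}-I).
\]
By \eqref{basic}, $\|\gamma^{-1}\|$ and $\|\delta^{-1}\|$ are at most $\frac43$, and
the right side has norm at most
$(\frac{16}{9}+1)|\gamma|_o|\delta|_o\le\frac{25}{27}|\gamma|_o$.
\end{proof}

\section{Discrete Subgroups of $SO_o(n,1)$}\label{discrete}

An \emph{axis} of an isometry is a geodesic along which it acts as a nontrivial
translation. An isometry $\delta\ne I$ has at most one axis, and its fixed points
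lie in a proper subspace of $\Hn$. So the points which are neither fixed by $\delta$
nor on an axis of $\delta$ are dense. We call them \emph{generic} for $\delta$.

\begin{lemma}\label{ray}
Suppose that $x$ is generic for $\delta$ and $|\delta|_x<\frac13$. Then there is a
point $y$ such that $|\delta|_y=\frac13$, and $|\gamma|_x\le|\gamma|_y$ for every
$\gamma\in G$ commuting with $\delta$.
\end{lemma}

\begin{proof}
Let $L$ be the geodesic through $\delta x$ and $x$, and let $R\subset L$ be the ray
from $x$ that points away from $\delta x$. If $\gamma$ commutes with $\delta$, then
$|\gamma|_{\delta x}=|\gamma|_x$ by \eqref{basic}. Lemma~\ref{convex} then gives
$|\gamma|_x\le|\gamma|_y$ for all $y\in R$.

It remains to see that $|\delta|_y$ is unbounded on $R$, since it must then take the
value $\frac13$. If it were bounded, so would be $\dist(y,\delta y)$, and $\delta$
would fix the ideal endpoint $\xi$ of $R$. Then $\delta R$ would be the ray from
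$\delta x$ to $\xi$, which lies in $L$. This would make $L$ an axis of $\delta$
through $x$.
\end{proof}

The next proposition takes the place of Wang's theorem.

\begin{prop}\label{thick}
Let $\Gamma<G$ be discrete and let
$m(x)=\inf\{|\gamma|_x:\gamma\in\Gamma,\ \gamma\ne I\}$. Then
$\sup_{x\in\Hn}m(x)\ge\frac13$.
\end{prop}

\begin{proof}
Suppose that $\mu=\sup m<\frac13$, and put
\[
S(x)=\{\gamma\in\Gamma\setminus\{I\}:|\gamma|_x\le\mu\},\qquad
\Omega=\{x\in\Hn:m(x)>\tfrac{25}{27}\mu\}.
\]
By \eqref{basic} and discreteness, only finitely many $\gamma\in\Gamma$ satisfy
$|\gamma|_x\le1$ somewhere on a given compact set. Hence $m$ is positive and
continuous, $S(x)$ is finite and contains an element realizing $m(x)$, and
$S(x')\subset S(x)$ for all $x'$ near $x$. In particular, $\Omega$ is open and
nonempty.

Choose $x\in\Omega$ for which $S(x)$ has the fewest elements, and choose
$\delta\in S(x)$. By minimality $S(x')=S(x)$ for all $x'$ near $x$, so we may assume
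that $x$ is generic for $\delta$. Let $y$ be the point given by Lemma~\ref{ray}.

We claim that every element of $S(y)$ commutes with $\delta$. If not, take a
noncommuting $\gamma\in S(y)$ with $|\gamma|_y$ least, and let
$c=\gamma^{-1}\delta\gamma\delta^{-1}\neq I$. Lemma~\ref{comm} gives
$|c|_y\le\frac{25}{27}|\gamma|_y$. So $c\in S(y)$, and $c$ commutes with $\delta$ by
the choice of $\gamma$. But then
\[
m(x)\le|c|_x\le|c|_y\le\tfrac{25}{27}\mu ,
\]
although $x\in\Omega$. This proves the claim.

Thus $|\gamma|_x\le|\gamma|_y$ for all $\gamma\in S(y)$. It follows that
$S(y)\subset S(x)$, and that $m(x)\le m(y)$, so $y\in\Omega$. However,
$\delta\notin S(y)$, because $|\delta|_y=\frac13>\mu$. So $S(y)$ has fewer elements
than $S(x)$, a contradiction.
\end{proof}

\section{Volumes of Hyperbolic $n$--Orbifolds}\label{volumes}

Give $G$ and the groups $SO(k)$ the left invariant metrics determined by
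$\langle X,Y\rangle=\frac12\tr(X^TY)$. On $G$ this is the metric used in \cite{AW}.
The map $g\mapsto go$ is a Riemannian submersion onto $\Hn$, and its fibers are left
translates of $SO(n)$. Almost every point of $\Hn$ has trivial stabilizer in
$\Gamma$, so integration over the preimage of a fundamental domain gives
\begin{equation}\label{fiber}
\Vol[\Gamma\backslash G]=\Vol[Q]\cdot\Vol[SO(n)].
\end{equation}
In the same way, $\Vol[SO(k+1)]=\Vol[S^k]\cdot\Vol[SO(k)]$.

The differential of $\exp$ at $X$, followed by left translation to the identity, is
$(1-e^{-\ad X})/\ad X$; see \cite[Chapter~II, Theorem~1.7]{Hel}. Let
$z_1,\dots,z_d$ be the complex eigenvalues of $\frac12\ad X$. For $G$ and for
$SO(n+1)$ their sum is zero, as these groups are semisimple. So the Jacobian of
$\exp$ at $X$ is
\begin{equation}\label{jac}
\prod_{j=1}^d\left|\frac{\sinh z_j}{z_j}\right| ,
\end{equation}
where a factor with $z_j=0$ equals $1$.

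\begin{prop}\label{volume}
Let $D=\{X\in\mathfrak{so}(n,1):\|X\|\le1\}$. Every hyperbolic $n$--orbifold $Q$
satisfies
\[
\Vol[Q]\ge\frac{\Vol[D]}{7^d\,\Vol[SO(n)]}.
\]
\end{prop}

\begin{proof}
Put $r=0.1435$, so that $e^{2r}-1<\frac13$ and $2r-\sinh r>\frac17$. By
Proposition~\ref{thick}, after conjugating $\Gamma$ we have $\|\gamma-I\|>e^{2r}-1$
for every $\gamma\ne I$ in $\Gamma$.

The map $X\mapsto\Gamma e^X$ is injective on $rD$. Indeed, if $\gamma e^X=e^Y$ with
$X,Y\in rD$, then the power series gives
$\|\gamma-I\|=\|e^Ye^{-X}-I\|\le e^{2r}-1$. So $\gamma=I$, and $X=Y$ because the
logarithm series inverts $\exp$ on $\{\|X\|<\log2\}$.

For $X\in rD$ we have $|z_j|\le r$, since $\|[X,Y]\|\le2\|X\|\|Y\|$. By the power
series of $\sinh$, each factor in \eqref{jac} is then at least $2-(\sinh r)/r$.
Hence
\[
\Vol[\Gamma\backslash G]\ge\Bigl(2-\frac{\sinh r}{r}\Bigr)^d r^d\,\Vol[D]
\ge7^{-d}\Vol[D],
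\]
and \eqref{fiber} finishes the proof.
\end{proof}

The map $X\mapsto JX$ carries $\mathfrak{so}(n,1)$ onto the space
$\mathfrak{so}(n+1)$ of skew-symmetric matrices, and preserves both $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$. A skew-symmetric matrix whose nonzero eigenvalues are
$\pm i\theta_1,\dots,\pm i\theta_k$ has operator norm $\max|\theta_j|$ and length
$(\sum\theta_j^2)^{1/2}$. So $D$ contains the Euclidean unit ball, whose volume is
$\omega_d=2\pi^{d/2}/(d\,\Gamma(d/2))$. Proposition~\ref{volume} now gives
\begin{equation}\label{ball}
\Vol[Q]\ge\frac{\omega_d}{7^d\,\Vol[SO(n)]}.
\end{equation}
It remains to compare this with the constant of Adeboye and Wei.

\medskip
\noindent\textbf{Theorem \ref{main}.}
\emph{Every hyperbolic $n$--orbifold has volume at least $\mathcal B(n)$.}

\begin{proof}
Write $P_n=(n-2)!\,(n-4)!\cdots1$, so that $P_1=P_2=1$ and $P_{n+2}=n!\,P_n$. We have
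\[
\Vol[SO(n)]\le 2^{\frac{n^2+2n-2}{4}}\pi^{\frac{n^2}{4}}/P_n .
\]
Indeed, this holds for $n=1,2$, and passing from $n$ to $n+2$ multiplies both sides
by $\Vol[S^n]\Vol[S^{n+1}]=2^{n+2}\pi^{n+1}/n!$. Since $0\le\sin\rho\le\rho$ on
$[0,\pi]$, the integral in $\mathcal B(n)$ is at most $0.08^d(2+9n)^{d/2}/d$.
Therefore
\begin{equation}\label{compare}
\mathcal B(n)\le\frac{2^{\frac{6-n}{4}}\pi^{\frac n4}P_n}{d\,\Gamma(d/2)}\,0.08^d
=\frac{(0.08\sqrt2)^d\,\omega_d\,P_n}{2^{\frac{n^2+2n-2}{4}}\pi^{\frac{n^2}{4}}}
\le\frac{(0.08\sqrt2)^d\,\omega_d}{\Vol[SO(n)]}.
\end{equation}
As $0.08\sqrt2<\frac17$, the theorem follows from \eqref{ball}.
\end{proof}

\begin{remark}\label{floor}
Replacing the exponents of $2$, $\pi$ and $2+9n$ in $\mathcal B(n)$ by their integer
parts can increase the constant only when $d$ is odd, that is, only for $n=2$ or some
$n\ge5$. The increase is by a factor of at most $\sqrt{2+9n}$. The bound \eqref{ball}
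exceeds the right side of \eqref{compare} by a factor greater than $(5/4)^d$, which
suffices for $n\ge5$. For $n=2$ the modified constant is at most
$2(0.08\sqrt{20})^3/(60\,\Gamma(3/2))<1.8\times10^{-3}$, while \eqref{ball} gives
$2/1029>1.9\times10^{-3}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{sphere}]
Every element of $SO(n+1)$ has rotation angles in $[-\pi,\pi]$, so $\exp$ maps
$\pi JD$ onto $SO(n+1)$. For this group the $z_j$ are purely imaginary, so the
Jacobian \eqref{jac} is at most $1$. Hence
\[
\pi^d\Vol[D]\ge\Vol[SO(n+1)]=\Vol[S^n]\cdot\Vol[SO(n)],
\]
and Proposition~\ref{volume} applies.
\end{proof}

\section{Volume Bounds}\label{bounds}

\subsection{Low Dimensions}
The table compares \eqref{ball}, rounded down, with the values reported in
\cite{AW}. For $n=2,3$ these are the refined values of that paper, which are larger
than the formula in Theorem~\ref{main}.
\[
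\begin{array}{c|cccc}
n&2&3&4&5\\ \hline
\text{Adeboye--Wei}&1\times10^{-3}&2.46\times10^{-7}&2.93\times10^{-13}&2\times10^{-20}\\
\text{Bound \eqref{ball}}&1.9\times10^{-3}&5.5\times10^{-7}&5.7\times10^{-12}&1.9\times10^{-18}
\end{array}
\]
Both rows are far from sharp. The true minimum is $\pi/21$ for $n=2$ \cite{Sie}, and
about $0.039$ for $n=3$ \cite{GM,MM}.

\subsection{High Dimensions}
The bounds of \cite{AW,AWW} are obtained by dividing the volume of a ball in a
$d$--dimensional sphere by $\Vol[SO(n)]$. In our normalization the radius of the ball
is about $0.114$ for $n\ge4$ and about $0.139$ for $n=2,3$. Such a ball has less
volume than a Euclidean ball of radius $\frac17$, so \eqref{ball} is the larger bound
in every dimension. By Stirling's formula, the logarithm of the right side of
\eqref{ball} is $-\frac14n^2\log n+O(n^2)$. The logarithm of the bound in
Theorem~\ref{sphere} is $-\frac12\log(7\pi)\,n^2+O(n\log n)$. We have not found a
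bound of the latter order for general orbifolds in the literature. Stronger results
are known for special classes, such as arithmetic orbifolds and cusped manifolds; see
Belolipetsky's survey \cite{Bel}.

\end{document}
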